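# Non-Abelian Goppa Codes For Hermitian Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long codes whose letters are Hermitian matrices of a fixed size over a fixed finite field, the distance being the sum of the ranks. Using division algebras with involution over function fields, we determine the best rate at relative distance $\delta$ up to an error which tends to zero as the field grows, uniformly in the size of the matrices. The answer is the Singleton value $1-\delta$, whereas the Gilbert–Varshamov bound gives about $(1-\delta)^2$. We then obtain the same result for Hermitian dual polar graphs by a weighted count of sections with poles.

&nbsp;

Let $H_r$ be the space of $r\times r$ Hermitian matrices over $\mathbb F_{q^2}$, and give $H_r^n$ the distance $\sum_i\operatorname{rank}(M_i-M_i')$. How large can a code in $H_r^n$ with a given minimum distance be? For $r=1$ this is the basic problem on $q$-ary codes. For $n=1$ it was studied by Schmidt [Sch], and the additive case was completed by Santonastaso and Zhou [SZ]. Here we fix $q$ and $r$ and let $n\to\infty$.

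For matrices without symmetry, the asymptotic problem is discussed in [BGR]. Berardini and Caruso [BC] passed the Gilbert–Varshamov bound there by means of division algebras over function fields; see also [BBGM]. Their codes lose a factor of two in the Hermitian setting. Intersecting them with $H_r^n$ guarantees a rate of at most $1-2\delta$, and placing them in off-diagonal blocks gives at most $(1-\delta)/2$. For $\delta\le 1/2$, neither exceeds $(1-\delta)^2$. To our knowledge, it was not known whether the true rate is close to $(1-\delta)^2$ or to $1-\delta$.

We answer this question. Let $\alpha_{q,r}(\delta)$ be the best asymptotic rate and $A(q)$ Ihara's constant, which is $\sqrt q-1$ when $q$ is a square. For all $q$, all $r$ and $0<\delta<1$, we prove
$$1-\delta-\frac1{A(q)}+\frac1{r^2}\log_q\Big(1+\frac{q^{2r}-1}{(q+1)q^{4r}}\Big)\ \le\ \alpha_{q,r}(\delta)\ \le\ 1-\delta .$$

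Chapter I treats linear codes. We replace Goppa's line bundle by a bundle of rank $r^2$ lying in a division algebra with a unitary involution, and reach the rate $1-\delta-1/A(q)$. For $r=1$ this is the theorem of Tsfasman, Vlăduţ and Zink [TVZ]. The chapter closes with codes of length up to $q+1$ which meet the Singleton bound exactly, and with the list of lengths for which perfect single-error-correcting codes exist.

Chapter II treats non-linear codes and other alphabets. A weighted count gives the logarithmic term above, and also codes over dual polar graphs. For $r=1$ these are the bounds of Xing [X] and Elkies [El]. Finally, we pass the Gilbert–Varshamov bound for symmetric and alternating matrices over every finite field, when $\delta$ is near $1$ and $r$ is suitably large. For these two types the result is partial: we do not come near the Singleton bound.

## Chapter I. Linear Codes

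Division algebras over function fields were brought into coding theory by Morandi and Sethuraman [MS]. The idea of bounding coranks by the zeros of the reduced norm is taken from [BC]. Central simple algebras with involution are used for a single Hermitian block in [SZ]. What we need in addition is an algebra with involution on an arbitrary curve, whose ramification is negligible and whose fibre at every rational point is the whole of $H_r$.

### I.1. Rates and Distances

Throughout, $k=\mathbb F_q$ and $k'=\mathbb F_{q^2}$, and $\dagger$ denotes the conjugate transpose.

**1.1. Definition.** Let $T_r$ be $H_r$, or the space of symmetric or of alternating $r\times r$ matrices over $k$. Its dimension over $k$ is respectively $r^2$, $r(r+1)/2$ or $r(r-1)/2$. The *weight* of a word in $T_r^n$ is the sum of the ranks of its $n$ blocks. A code $C\subset T_r^n$ with minimum distance $d$ has *rate* and *relative distance*
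$$\frac{\log_q|C|}{n\dim T_r}\qquad\text{and}\qquad\frac d{rn}.$$
For $T_r=H_r$, let $\alpha_{q,r}(\delta)$ be the upper limit, as $n\to\infty$, of the largest rate of a code with relative distance at least $\delta$. The word *linear* means $k$-linear.

Recall that $A(q)$ is the upper limit of $\#X(k)/g$ over curves $X/k$ of genus $g\to\infty$. We have $A(q)=\sqrt q-1$ for square $q$ ([Ih], [TVZ], [VD]). For all $q$ we have $A(q)\ge c\log q$ with an absolute constant $c>0$ ([Se1]).

**1.2. The Singleton Bound.** We use the following result.

**Theorem.** ([Sch, Theorem 1]) *An additive code in $H_r$ with minimum distance at least $d$, where $1\le d\le r$, has at most $q^{r(r-d+1)}$ elements.*

**Lemma.** *Let $C\subset H_r^n$ have minimum distance at least $d$, where $1\le d\le rn$.*

(a) *We have $|C|\le q^{r^2(n-\lfloor (d-1)/r\rfloor)}$. Hence $\alpha_{q,r}(\delta)\le1-\delta$.*

(b) *If $C$ is additive, then $|C|\le q^{r(rn-d+1)}$.*

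*Proof.* Write $d-1=ar+b$ with $0\le b<r$. Deleting $a$ blocks is injective on $C$, which gives (a).

For (b), the words supported on the first $a+1$ blocks form a subgroup of index at most $q^{r^2(n-a-1)}$. In a non-zero word of this subgroup, block number $a+1$ has rank at least $b+1$. By Schmidt's theorem, the subgroup has at most $q^{r(r-b)}$ elements. Multiplying the two bounds gives (b).

**1.3. The Gilbert–Varshamov Bound.** Let $B_n$ be the set of words of weight at most $\delta rn$ in $T_r^n$. The greedy construction gives the rate
$$R_{GV}(\delta):=1-\lim_{n\to\infty}\frac{\log_q|B_n|}{n\dim T_r}.$$
The limit exists since $|B_{n+n'}|\ge|B_n||B_{n'}|$.

**Lemma.** *Let $0\le j\le\delta r$ be an integer, even in the alternating case. Then*
$$R_{GV}(\delta)\le\frac{\dim T_{r-j}+\log_q3}{\dim T_r}.$$
*In particular, $R_{GV}(\delta)\le(1-\delta)^2+O(1/r)$ with an absolute constant.*

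*Proof.* The proportion of invertible matrices in $T_j$ is $\prod_{i\le j}(1+(-q)^{-i})$ in the Hermitian case, and $\prod_{i\le\lceil j/2\rceil}(1-q^{1-2i})$ in the other two ([BCN, §9.5], [Ma]). It is always at least $1/3$.

Choose the first $j$ rows of a matrix in $T_r$ so that the upper left $j\times j$ corner is invertible. Exactly one completion has rank $j$. So there are at least $\frac13q^{\dim T_r-\dim T_{r-j}}$ matrices of rank $j$, and all words made of such matrices lie in $B_n$.

### I.2. Codes from Division Algebras with Involution

Let $X/k$ be a smooth, projective, geometrically irreducible curve of genus $g$, with distinct rational points $P_1,\dots,P_n$, where $n\ge1$. Put
$$F=k(X),\qquad F'=k'F,\qquad X'=X\otimes_kk'.$$
A place $P$ of $F$ is inert in $F'$ if its degree is odd, and split if its degree is even. In both cases, the degrees over $k'$ of the places above $P$ add up to $\deg P$. We write $F'_P=F'\otimes_FF_P$, and $\mathcal O'_P$ for its ring of integers.

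#### 2.1. The Algebra and the Bundle

**2.1.1. The Algebra.** Fix a place $Q$ of even degree $m$. By [St, Corollary 5.2.10], a place of degree $m$ exists whenever
$$2g+1\le q^{(m-1)/2}(\sqrt q-1).$$
So we can take $m=O(\log(g+2))$.

We recall three facts.

(1) (Hasse; see [Re, §32].) A Brauer class over a global function field is determined by its local invariants. Every finitely supported family of invariants with sum zero occurs. The index of the class is the least common multiple of the orders of its invariants.

(2) Corestriction preserves the invariant over local fields ([Se2, Chapters XI and XIII]). So the invariant at $P$ of a corestriction from $F'$ to $F$ is the sum of the invariants above $P$.

(3) (Albert–Riehm–Scharlau; see [KMRT, Theorem 3.1].) A central simple $F'$-algebra has an involution inducing the non-trivial automorphism of $F'/F$ if and only if its corestriction is split.

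By (1), there is a central division algebra $D$ of degree $r$ over $F'$ with invariants $1/r$ and $-1/r$ at the two places above $Q$, and $0$ elsewhere. By (1), (2) and (3), it has such an involution $x\mapsto x^*$.

If $x=x^*\neq0$, then $\operatorname{Nrd}(x)\in F^\times$. By Galois descent, $D$ has an $F'$-basis fixed by $*$.

**2.1.2. The Local Lattices.** For every place $P$ of $F$, we define a $*$-stable $\mathcal O'_P$-lattice $\mathcal M_P$ in $D_P=D\otimes_FF_P$, and an integer $\nu_P$.

Fix a basis of $D$ as above. There is a finite set $\Sigma$ of places, containing $Q,P_1,\dots,P_n$, outside which the $\mathcal O'_P$-span of this basis is an order and is self-dual for the pairing $\operatorname{Trd}(xy)$.

(a) *$P\notin\Sigma$.* Let $\mathcal M_P$ be this order, and put $\nu_P=0$.

(b) *$P\in\Sigma$ has even degree.* Then $D_P$ is a product of two factors exchanged by $*$. Choose a maximal order $\mathcal N$ in one of them, and put $\mathcal M_P=\mathcal N\times\mathcal N^*$ and $\nu_P=0$.

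(c) *$P\in\Sigma$ has odd degree.* Identify $D_P$ with $M_r(F'_P)$. By the Skolem–Noether theorem and Hilbert's Theorem 90, we have $x^*=h^{-1}x^\dagger h$ for an invertible Hermitian matrix $h$. Choose $\gamma\in GL_r(F'_P)$ and $c\in F_P^\times$, and put
$$\iota_P(x):=c\,\gamma hx\gamma^\dagger,\qquad \mathcal M_P:=\iota_P^{-1}\big(M_r(\mathcal O'_P)\big),\qquad \nu_P:=v_P\big(\det(c\,\gamma h\gamma^\dagger)\big).$$
Then
$$\iota_P(x^*)=\iota_P(x)^\dagger,\qquad v_P(\det\iota_P(x))=v_P(\operatorname{Nrd}x)+\nu_P .\tag{$*$}$$

The lattice in (c) need not be an order. This freedom is why its fixed part reduces to all of $H_r$ at a rational point, whatever the discriminant of $h$.

These lattices define a vector bundle $\mathcal M$ of rank $r^2$ on $X'$, with generic fibre $D$. Put $G:=\sum_P\nu_PP$.

By changing $\gamma$ at $P_1$, we can change $\deg G$ by any even integer. By changing $c$, we can change it by any multiple of $r$. This proves the following.

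**Lemma.** *For every integer $\Delta$, the choices can be made so that $\deg G\in\{\Delta-1,\Delta\}$. If $r$ is odd, they can be made so that $\deg G=\Delta$.*

**2.1.3. The Degree.**

**Proposition.** *We have $\ \deg\mathcal M=r\deg G-\frac12r(r-1)m$.*

*Proof.* The pairing $\operatorname{Trd}(xy)$ identifies $\mathcal M^\vee$ with the bundle defined by the dual lattices $\mathcal M_P^\sharp$. Therefore $2\deg\mathcal M=\deg\mathcal M-\deg\mathcal M^\vee$ is a sum of local terms, obtained by comparing $\det\mathcal M_P$ with $\det\mathcal M_P^\sharp$.

In case (a), and in case (b) with $P\ne Q$, the lattice is self-dual. The local term is $0$.

In case (c), we have $\mathcal M_P=aM_r(\mathcal O'_P)b$ with $v_P(\det ab)=-\nu_P$. Its dual is $b^{-1}M_r(\mathcal O'_P)a^{-1}$. The map $x\mapsto axb$ has determinant $(\det ab)^r$. So the local term is $2r\nu_P\deg P$.

At each of the two places above $Q$, we have the maximal order of a local division algebra of degree $r$. Its residue field has degree $r$ over that of the centre, and its dual is $\mathfrak P^{1-r}$, where $\mathfrak P$ is its maximal ideal ([Re, §14]). The order therefore has colength $r(r-1)$ in its dual. Each of the two places has degree $m/2$, so together they contribute $-r(r-1)m$.

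Adding the local terms gives the formula.

**2.1.4. Hermitian Sections.** Put
$$V:=\{x\in H^0(X',\mathcal M):x^*=x\},\qquad \kappa:=r^2g+\tfrac12r(r-1)(m-2).$$

**Proposition.** (a) *We have $\dim_kV\ge r(\deg G+1)-\kappa$.*

(b) *For $0\neq x\in V$, the matrices $\iota_{P_i}(x)$ are Hermitian and integral, and*
$$\sum_{i=1}^nv_{P_i}\big(\det\iota_{P_i}(x)\big)\le\deg G.$$

*Proof.* The involution acts $k'$-semilinearly on $H^0(X',\mathcal M)$. So by Galois descent and the Riemann–Roch theorem,
$$\dim_kV=h^0(X',\mathcal M)\ge\deg\mathcal M+r^2(1-g).$$
By 2.1.3, the right side equals $r(\deg G+1)-\kappa$. This is (a).

For (b), we have $\operatorname{Nrd}(x)\in F^\times$ since $D$ is a division algebra. The divisor $\operatorname{div}(\operatorname{Nrd}x)+G$ is effective. Indeed, reduced norms are integral on orders, and $(*)$ applies at the remaining places. This divisor has degree $\deg G$, and by $(*)$ its coefficient at $P_i$ is $v_{P_i}(\det\iota_{P_i}(x))$.

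#### 2.2. The Codes

**2.2.1. Parameters.** The main result of this chapter is the following.

**Goppa Inequality.** *For $1\le d\le rn$, there is a linear code in $H_r^n$ with minimum distance at least $d$ and dimension at least*
$$r(rn-d)-\kappa .$$
*If $r$ is odd, there is one of dimension at least $r(rn-d+1)-\kappa$.*

We first draw the consequences.

**Corollary.** *Let $0<\delta<1$.*

(a) *For every $q$ and $r$, there are linear codes in $H_r^n$, with $n\to\infty$, of relative distance at least $\delta$ and rate at least $1-\delta-1/A(q)-o(1)$.*

(b) *As $q\to\infty$, we have $\alpha_{q,r}(\delta)\to1-\delta$, uniformly in $r$ and $\delta$.*

(c) *If $\delta(1-\delta)>1/A(q)$, the rate in (a) exceeds $R_{GV}(\delta)$ for all large $r$. At $\delta=1/2$, it does so for every square $q\ge49$ and every even $r$.*

*Proof.* Take curves with $g\to\infty$ and $n/g\to A(q)$, and take $d=\lceil\delta rn\rceil$. Since $m=O(\log g)$, we have $\kappa/(r^2n)\to1/A(q)$. This gives (a).

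Part (b) follows from (a) and 1.2. The first assertion of (c) follows from 1.3. For the second, take $j=r/2$ in 1.3. Then
$$R_{GV}(\tfrac12)\le\tfrac14+\tfrac14\log_{49}3<\tfrac13\le\tfrac12-\frac1{\sqrt q-1}.$$

*Remark.* By 1.3, applied at $\delta/2$, sphere packing forces a relative redundancy of at least $\delta(1-\delta/4)-O(1/r)$. Our codes have relative redundancy at most $\delta+1/A(q)+o(1)$. The ratio is close to $1$ when $\delta$ is small and both $1/r$ and $1/A(q)$ are small compared with $\delta$.

**2.2.2. Proof of the Goppa Inequality.** Apply the Lemma in 2.1.2 with $\Delta=rn-d$. For $x\in V$, let $x(P_i)\in H_r$ be the reduction of $\iota_{P_i}(x)$.

The valuation of the determinant of an integral matrix is at least the corank of its reduction. So for $x\ne0$, part (b) of 2.1.4 gives
$$\sum_{i=1}^n\operatorname{rank}x(P_i)\ge rn-\deg G\ge d .$$
Thus the linear map $x\mapsto(x(P_1),\dots,x(P_n))$ is injective, and its image has minimum distance at least $d$. Its dimension is bounded below by part (a) of 2.1.4. This completes the proof.

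### I.3. Optimal Codes and Perfect Codes

For $X=\mathbb P^1$ we can take $m=2$, and then $\kappa=0$. In this section we supplement this case by explicit parity checks. They combine Schmidt's forms [Sch] with the separation of blocks by norm classes used in linearized Reed–Solomon codes [MP].

**3.1. Syndromes.** Let $L=\mathbb F_{q^{2r}}$, with a basis $e_1,\dots,e_r$ over $k'$. For odd $j>0$, define the $k$-linear map
$$s_j:H_r\to L,\qquad s_j(M):=\sum_{a,b}M_{ab}\,e_ae_b^{q^j}.$$
If $x\in k'^{\,r}$ and $z=\sum_ax_ae_a$, then $s_j(xx^\dagger)=z^{1+q^j}$.

Since the norm $k'\to k$ is surjective, a Hermitian matrix of rank $\rho$ is a sum of $\rho$ matrices $xx^\dagger$ with linearly independent vectors $x$. The number of matrices of rank one is
$$N:=\frac{q^{2r}-1}{q+1}.$$
Let $U$ be the group of $(q+1)$-th powers in $L^\times$. It has order $N$, so $s_1$ maps the matrices of rank one bijectively onto $U$.

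**3.2. Codes Meeting the Singleton Bound.**

**Theorem.** *Let $n\le q+1$ and $1\le d\le rn$, and suppose that $r$ or $d$ is odd. Then the largest size of an additive code in $H_r^n$ with minimum distance at least $d$ is exactly $q^{r(rn-d+1)}$.*

*Proof.* The upper bound is in 1.2. For odd $r$, apply the Goppa Inequality to $\mathbb P^1$.

Now let $d=2t+1$. Choose $\lambda_1,\dots,\lambda_n\in L^\times$ in distinct classes modulo $U$, and $\mu_i\in\bar k$ with $\mu_i^{q+1}=\lambda_i$. For odd $j>0$, the number $q+1$ divides $1+q^j$, so $\mu_i^{1+q^j}\in L$. Define a code by the equations
$$\sum_{i=1}^n\mu_i^{1+q^j}s_j(M_i)=0,\qquad j=1,3,\dots,2t-1.$$
Its codimension is at most $2rt=r(d-1)$.

The $k'$-linear map $z\mapsto z^{q^{2r}}$ acts on $\mu_iL$ as multiplication by $\lambda_i^N$. These scalars are distinct $(q+1)$-th roots of unity, and so lie in $k'$. Hence the sum of the spaces $\mu_iL$ is direct.

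A codeword of weight $w$, with $1\le w\le2t$, would therefore give $k'$-independent elements $z_1,\dots,z_w\in\bar k$ such that
$$\sum_az_a^{1+q^j}=0,\qquad j=1,3,\dots,2t-1.$$
Taking $q^j$-th roots gives the same equation for $-j$. Put $y_a=z_a^{q^{1-2t}}$. These elements are again $k'$-independent, and
$$\sum_az_a\,y_a^{q^{2l}}=0,\qquad l=0,1,\dots,2t-1 .$$
The Moore matrix $(y_a^{q^{2l}})_{1\le a\le w,\ 0\le l<w}$ is invertible. So all $z_a$ vanish, a contradiction.

**3.3. Perfect Codes.** Mushrraf [Mu] proved that $H_r$ itself contains no non-trivial perfect code. With several blocks the situation changes.

**Theorem.** *Let $r\ge2$. The space $H_r^n$ can be partitioned into balls of radius one if and only if*
$$n=(q+1)\,\frac{q^{2rs}-1}{q^{2r}-1}\qquad\text{for some integer } s\ge1 .$$
*In that case the centres can be chosen to form a linear code.*

*Proof.* For such $n$, let $\lambda_1,\dots,\lambda_n$ represent the cosets of $U$ in $\mathbb F_{q^{2rs}}^\times$. By 3.1, the map $(M_i)\mapsto\sum_i\lambda_is_1(M_i)$ sends the ball of radius one about $0$ bijectively onto $\mathbb F_{q^{2rs}}$. Its kernel is the required code.

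Conversely, write $q=p^f$. The size $1+nN$ of a ball must divide $q^{r^2n}$, so it is a power $p^a$. The order of $p$ modulo $N$ divides $2rf$. It is not a proper divisor, since $N>q^r-1$ for $r\ge2$. Hence $2rf$ divides $a$, which gives the stated form of $n$.

*Remark.* For $d=3$, the restriction $n\le q+1$ in 3.2 is necessary, because sphere packing requires $1+nN\le q^{2r}$.

## Chapter II. Non-Linear Codes and Other Alphabets

We now allow the sections to have poles at the $P_i$. A pole costs distance, but there are many possible polar parts. The balance between the two is measured by a weighted count. For $r=1$ this use of poles is due to Elkies [El], and the averaging over a centre in the proof below follows Xing [X].

### II.1. A Weighted Count

**1.1. Local Rules.** Let $\mathcal H$ be the space of $r\times r$ Hermitian matrices over $k'((\pi))$, with conjugation acting on the coefficients. Let $\mathcal H_0$ be the subgroup of integral matrices, and let $v$ be the $\pi$-adic valuation.

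Let $Y$ be a finite metric space of diameter $r$. We give $Y^n$ the sum of the distances, and define relative distance by dividing by $rn$. A *local rule* with values in $Y$ is a pair of maps
$$y:\mathcal H\to Y,\qquad c:\mathcal H/\mathcal H_0\to\mathbb Z_{\ge0}\cup\{\infty\},$$
such that for all $\Phi,\Phi'\in\mathcal H$,
$$r-\operatorname{dist}\big(y(\Phi),y(\Phi')\big)\le v\big(\det(\Phi-\Phi')\big)+c(\Phi)+c(\Phi').$$
Its *mass* is
$$Z:=\sum_{\Phi\in\mathcal H/\mathcal H_0}q^{-2r\,c(\Phi)} .$$

**1.2. From Local Rules to Codes.**

**Proposition.** *Suppose that $Y$ has a local rule of mass $0<Z<\infty$, and let $0<\delta<1$. Then there are codes $C\subset Y^n$, with $n\to\infty$, of relative distance at least $\delta$ and with*
$$\frac1n\log_q|C|\ \ge\ r^2\Big(1-\delta-\frac1{A(q)}\Big)+\log_qZ-o(1).$$

*Proof.* Fix an integer $b\ge0$ and a non-empty set $\Omega\subset\pi^{-b}\mathcal H_0/\mathcal H_0$ on which $c$ is finite, say $c\le c_0$. Let $Z_\Omega$ be the corresponding partial sum. By a diagonal argument, it is enough to prove the statement with $Z_\Omega$ in place of $Z$.

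Take curves with $g\to\infty$ and $n/g\to A(q)$, and put $d=\lceil\delta rn\rceil$. Let $B_t\subset\Omega^n$ be the set of tuples on which the values of $c$ add up to $t$. Since $Z_\Omega^n=\sum_t|B_t|q^{-2rt}$, there is a $t$ with
$$|B_t|\ge\frac{q^{2rt}Z_\Omega^n}{nc_0+1}.$$

Make the choices of Chapter I, 2.1.2, with $\Delta=rn-d-2t$. Identify each $F_{P_i}$ with $k((\pi))$, and write $\iota_i=\iota_{P_i}$. Let $V_b$ be the space of Hermitian sections obtained after replacing every $\iota_i$ by $\pi^b\iota_i$. This replacement adds $rbn$ to $\deg G$. So, with $G$ denoting the original divisor, the Proposition in Chapter I, 2.1.4 gives
$$\dim_kV_b\ge r\Delta-\kappa+r^2bn,$$
$$\sum_iv(\det\iota_i(x))\le\deg G\le\Delta\qquad(0\ne x\in V_b).$$

Taking polar parts of the $\iota_i(x)$ maps $V_b$ to the group $(\pi^{-b}\mathcal H_0/\mathcal H_0)^n$, which has order $q^{r^2bn}$. Average over the translates of $B_t$ in this group. We find $a_1,\dots,a_n\in\pi^{-b}\mathcal H_0$ such that the set
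$$S:=\{x\in V_b:\ (\iota_i(x)-a_i\bmod\mathcal H_0)_i\in B_t\}$$
has at least $|B_t|\,q^{r\Delta-\kappa}$ elements.

Send $x\in S$ to the word $\big(y(\iota_i(x)-a_i)\big)_i\in Y^n$. By the local rule, the words of two distinct elements $x,x'\in S$ are at distance at least
$$rn-\sum_iv\big(\det\iota_i(x-x')\big)-2t\ \ge\ rn-\Delta-2t=d.$$
So these words form a code $C$ with $|C|=|S|$, and
$$\log_q|C|\ge r(rn-d)-\kappa+n\log_qZ_\Omega-\log_q(nc_0+1).$$
Since $\kappa/n\to r^2/A(q)$, the Proposition follows.

### II.2. Two Local Rules

**2.1. Hermitian Matrices.** The first rule gives the inequality stated in the introduction.

**Theorem.** *For all $q$ and $r$, and $0<\delta<1$,*
$$\alpha_{q,r}(\delta)\ge1-\delta-\frac1{A(q)}+\frac1{r^2}\log_q\big(1+Nq^{-4r}\big),\qquad N=\frac{q^{2r}-1}{q+1}.$$

*Proof.* Write $\Phi=\sum_j\Phi_j\pi^j$ with $\Phi_j\in H_r$, and put $y(\Phi)=\Phi_0$. Put $c(\Phi)=2\operatorname{rank}\Phi_{-1}$ if $\Phi\in\pi^{-1}\mathcal H_0$, and $c(\Phi)=\infty$ otherwise.

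Let $\Psi\in\pi^{-1}\mathcal H_0$ and $\rho=\operatorname{rank}\Psi_{-1}$. Choose a basis of $k'^{\,r}$ adapted to the subspaces
$$\ker\Psi_{-1}\cap\ker\Psi_0\ \subset\ \ker\Psi_{-1}.$$
In this basis, at most $\rho$ columns of $\Psi$ have a pole, and these poles are simple. At least $r-\operatorname{rank}\Psi_0-\rho$ columns are divisible by $\pi$. Hence
$$v(\det\Psi)\ge r-\operatorname{rank}\Psi_0-2\rho .$$
Applied to $\Psi=\Phi-\Phi'$, this shows that $(y,c)$ is a local rule. The polar parts of rank zero and one give $Z\ge1+Nq^{-4r}$. Now apply 1.2.

**2.2. Dual Polar Graphs.** Equip $k'^{\,r}\oplus k'^{\,r}$ with the skew-Hermitian form
$$\langle(u,w),(u',w')\rangle=u^\dagger w'-w^\dagger u'.$$
Let $Y_r$ be the set of its maximal isotropic subspaces, with the distance $r-\dim(y\cap y')$. This is the Hermitian dual polar graph of diameter $r$ in dimension $2r$. It has $\prod_{i=1}^r(q^{2i-1}+1)>q^{r^2}$ vertices ([BCN, §9.4]).

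Let $\beta_{q,r}(\delta)$ be defined like $\alpha_{q,r}(\delta)$, for codes in $Y_r^n$ with rate $\log|C|/(n\log|Y_r|)$.

**Theorem.** *For all $q$ and $r$, and $0<\delta<1$,*
$$1-\frac{r^2}{\log_q|Y_r|}\Big(\delta+\frac1{A(q)}\Big)\ \le\ \beta_{q,r}(\delta)\ \le\ 1-\delta .$$

The upper bound follows by deleting blocks. By 1.2, the lower bound is a consequence of the next lemma. The evaluation of the mass in it is an instance of the Gindikin–Karpelevich formula; we give a direct proof.

**Lemma.** *The space $Y_r$ has a local rule of mass $|Y_r|\,q^{-r^2}$.*

*Proof.* Put $\mathcal O'=k'[[\pi]]$. For $\Phi\in\mathcal H$, the graph $\{(u,\Phi u)\}$ is a maximal isotropic subspace of $k'((\pi))^{2r}$. Its intersection with $\mathcal O'^{\,2r}$ is a direct summand, with a basis given by the columns of a matrix $\binom{B}{\Phi B}$.

Let $y(\Phi)\in Y_r$ be the reduction of this summand, and put $c(\Phi)=v(\det B)$. Since
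$$B\,\mathcal O'^{\,r}=\{u\in\mathcal O'^{\,r}:\Phi u\in\mathcal O'^{\,r}\},$$
the number $c(\Phi)$ depends only on $\Phi$ modulo $\mathcal H_0$.

The pairing between the summands attached to $\Phi$ and $\Phi'$ has the integral matrix $B^\dagger(\Phi'-\Phi)B'$. Its reduction has corank $\dim(y(\Phi)\cap y(\Phi'))$, because a maximal isotropic subspace is its own orthogonal. Taking the determinant shows that $(y,c)$ is a local rule.

Let $d\Phi$ be the Haar measure on $\mathcal H$ for which $\mathcal H_0$ has volume $1$, and put $d\mu=q^{-2rc(\Phi)}d\Phi$. Then $Z=\mu(\mathcal H)$. Consider the transformations
$$\Phi\mapsto\Phi+T\quad(T\in H_r),\qquad \Phi\mapsto\gamma\Phi\gamma^\dagger\quad(\gamma\in GL_r(k')),\qquad \Phi\mapsto-\Phi^{-1}.$$
The first two preserve both $c$ and $d\Phi$. The third is defined outside a null set, and it increases $c$ by $v(\det\Phi)$. Its differential $T\mapsto\Phi^{-1}T\Phi^{-1}$ has determinant $(\det\Phi)^{-2r}$ over $k((\pi))$, so it multiplies $d\Phi$ by $q^{2r\,v(\det\Phi)}$. Thus all three preserve $\mu$.

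These transformations are induced by isometries of $k'^{\,2r}$, and $y$ is equivariant for them. The first two kinds generate a maximal parabolic subgroup of the unitary group, and the third lies outside it. So together they generate the unitary group, which is transitive on $Y_r$ by Witt's theorem.

Hence all fibres of $y$ have the same measure. The fibre over $k'^{\,r}\oplus0$ is $\pi\mathcal H_0$, of measure $q^{-r^2}$. This proves the Lemma and the Theorem.

### II.3. Symmetric and Alternating Matrices

**3.1. Trace Forms.** Restriction of scalars carries the codes of Chapter I to the other two types of matrices.

**Theorem.** *Let $r=2es$ with integers $e,s\ge1$, and let $0<\delta<1$. For both symmetric and alternating $r\times r$ matrices over $\mathbb F_q$, there are linear codes with $n\to\infty$, of relative distance at least $\delta$, whose rates have lower limit at least*
$$\frac s{r+1}\Big(1-\delta-\frac1{A(q^e)}\Big).$$

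*Proof.* We may assume that this number is positive. Let $h$ be a Hermitian form of rank $\rho$ on $\mathbb F_{q^{2e}}^{\,s}$, relative to $\mathbb F_{q^e}$. Let $\operatorname{Tr}$ be the trace from $\mathbb F_{q^{2e}}$ to $\mathbb F_q$, and choose $\epsilon\ne0$ with $\epsilon^{q^e}=-\epsilon$.

On the underlying $r$-dimensional $\mathbb F_q$-space, the form $\operatorname{Tr}h$ is symmetric and the form $\operatorname{Tr}(\epsilon h)$ is alternating. Both have the same radical as $h$, so both have rank $2e\rho$.

Apply either map blockwise to the codes of Chapter I, 2.2.1, with parameters $q^e$ and $s$. The relative distance is unchanged. A code of rate $R$ becomes a code of dimension $es^2nR$ over $\mathbb F_q$, in a space of dimension at most $nr(r+1)/2=nes(r+1)$. This gives the stated rate.

**3.2. Comparison with the Gilbert–Varshamov Bound.**

**Corollary.** (a) *If $(1-\delta)(2\delta-1)>1/A(q)$, then linear codes of symmetric and of alternating matrices exceed $R_{GV}(\delta)$ for all large even $r$.*

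(b) *Let $q$ be arbitrary and let $\eta>0$ be sufficiently small. For infinitely many $r$, linear codes of each of the three types reach relative distance $1-\eta$ at a rate of at least $c\,\eta/\log(1/\eta)$, where $c>0$ is absolute, while $R_{GV}(1-\eta)\le2\eta^2$.*

*Proof.* For (a), take $e=1$ and let $s\to\infty$. The bound in 3.1 tends to $\frac12(1-\delta-1/A(q))$, which exceeds $(1-\delta)^2$ under the hypothesis. Now use Chapter I, 1.3.

For (b), let $e$ be the least even integer with $q^{e/2}\ge1+2/\eta$. Then $e=O(\log(1/\eta))$ and $1/A(q^e)\le\eta/2$. So the bound in 3.1 is at least $\eta/(6e)$. Symmetric matrices over $k$ are Hermitian, and viewing them in this way at most halves the rate. The bound on $R_{GV}$ holds for large $s$ by Chapter I, 1.3.

*Remark.* The construction of Chapter I has no direct analogue for involutions of the first kind when $r\ge3$. A division algebra with such an involution has exponent at most $2$, and so over a global field it has degree at most $2$. We leave the following open.

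**Question.** *For symmetric or alternating matrices of large size over a large field, and $0<\delta<1/2$, is the best rate close to $(1-\delta)^2$ or to $1-\delta$?*

## REFERENCES

[BBGM] Beelen, P., Berardini, E., Gruica, A. & Montanucci, M. Explicit and asymptotically good constructions of algebraic geometry codes in the sum-rank metric, arXiv:2606.09448

[BC] Berardini, E. & Caruso, X. Algebraic geometry codes in the sum-rank metric, IEEE Trans. Inform. Theory **70** (2024); arXiv:2303.08903

[BCN] Brouwer, A.E., Cohen, A.M. & Neumaier, A. *Distance-Regular Graphs*, Springer, 1989

[BGR] Byrne, E., Gluesing-Luerssen, H. & Ravagnani, A. Fundamental properties of sum-rank-metric codes, IEEE Trans. Inform. Theory **67** (2021)

[El] Elkies, N.D. Excellent codes from modular curves, Proc. 33rd ACM Symposium on Theory of Computing, 2001

[Ih] Ihara, Y. Some remarks on the number of rational points of algebraic curves over finite fields, J. Fac. Sci. Univ. Tokyo **28** (1981)

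[KMRT] Knus, M.-A., Merkurjev, A., Rost, M. & Tignol, J.-P. *The Book of Involutions*, Amer. Math. Soc., 1998

[Ma] MacWilliams, J. Orthogonal matrices over finite fields, Amer. Math. Monthly **76** (1969)

[MP] Martínez-Peñas, U. Skew and linearized Reed–Solomon codes and maximum sum rank distance codes over any division ring, J. Algebra **504** (2018)

[MS] Morandi, P.J. & Sethuraman, B.A. Divisors on division algebras and error correcting codes, Comm. Algebra **26** (1998)

[Mu] Mushrraf, U. Perfect Hermitian rank-metric codes, arXiv:2409.16753

[Re] Reiner, I. *Maximal Orders*, Academic Press, 1975

[SZ] Santonastaso, P. & Zhou, Y. New maximum Hermitian $d$-codes and new invariants from skew polynomial rings, arXiv:2610.26048

[Sch] Schmidt, K.-U. Hermitian rank distance codes, Des. Codes Cryptogr. **86** (2018); arXiv:1702.02793

[Se1] Serre, J.-P. Sur le nombre des points rationnels d'une courbe algébrique sur un corps fini, C. R. Acad. Sci. Paris **296** (1983)

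[Se2] Serre, J.-P. *Local Fields*, Springer, 1979

[St] Stichtenoth, H. *Algebraic Function Fields and Codes*, 2nd ed., Springer, 2009

[TVZ] Tsfasman, M.A., Vlăduţ, S.G. & Zink, T. Modular curves, Shimura curves, and Goppa codes, better than Varshamov–Gilbert bound, Math. Nachr. **109** (1982)

[VD] Vlăduţ, S.G. & Drinfeld, V.G. Number of points of an algebraic curve, Funct. Anal. Appl. **17** (1983)

[X] Xing, C. Nonlinear codes from algebraic curves improving the Tsfasman–Vlăduţ–Zink bound, IEEE Trans. Inform. Theory **49** (2003)
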